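\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\setA}{\mathcal{A}}
\newcommand{\setB}{\mathcal{B}}
\newcommand{\setF}{\mathcal{F}}
\newcommand{\setP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Size of Approximate Barcodes of Convex Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how large a description of the offset filtration of $n$ convex objects in $\R^d$ has to be. For the exact barcode, we show that the answer is $\Theta(n^d)$ in every fixed dimension $d\ge3$, even for pairwise disjoint convex polygons. We prove that an error of a factor $1+\eps$ removes the ambient dimension from the exponent of $n$: if the objects have dimension at most $k<d$, only $n^{k+1}(\eps^{-1}\log n)^{O(1)}$ bars persist over such a factor. The bound depends neither on the complexity of the objects nor on their spread, and the exponent $k+1$ is optimal. For disjoint convex polygons in $\R^3$, we improve it to $O(n^{2+\eta}/\eps)$ for any $\eta>0$, which is again nearly optimal. For polytopes of constant size, we also construct an approximating simplicial filtration whose size is $n^{k+1}$ times a polylogarithm of the resolution. These results extend the theory of sparse filtrations from point sets to shapes.
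\end{abstract}

\section{Introduction}

\paragraph{Motivation}
The \emph{barcode} of a shape records when holes appear and disappear in its offsets as the radius grows. For point sets, the cost of this description is well understood. The barcode of $n$ points in $\R^d$ has $\Theta(n^{\lceil d/2\rceil})$ bars in the worst case~\cite{ep}. Almost all of them are very short, however. If radii may be distorted by a factor $1+\eps$, a filtration with $O(n)$ simplices suffices in every fixed dimension~\cite{sheehy,cjs}.

Halperin, Kerber and Shaharabani~\cite{hks} asked how small a structure can encode the barcode when the input consists of convex objects. For disjoint polytopes of constant size, they obtained exact filtrations from the Voronoi diagram, of size $O(n)$ in the plane and $O(n^{3+\eta})$ in space. For general convex objects they use the nerve, of size $O(n^{d+1})$. They also observed that the usual approximation of \v{C}ech complexes by Rips complexes fails for convex objects. Sampling the objects is not a remedy: the size of the sample is polynomial in the ratio between the size of the objects and the smallest radius of interest. This leaves open whether barcodes of shapes have small approximations at all.

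\paragraph{Problem definition and contribution}
We call a bar with endpoints $b<e$ \emph{$\eps$-long} if $e>(1+\eps)b$. The number of long bars measures the size of an optimal approximation. Indeed, deleting all other bars distorts the barcode by a factor of at most $1+\eps$, and the rest is the barcode of a cell complex with at most two cells per bar. Conversely, a filtration that is correct up to a factor $1+\eps$ needs a cell for each bar with $e>(1+\eps)^2b$.

Our first result is that $n$ convex sets of dimension at most $k<d$ have
\[
n^{k+1}\,(\eps^{-1}\log n)^{O(1)}
\]
$\eps$-long bars (Theorem~\ref{thm:main}). Only the constant and the exponent $O(1)$ depend on $d$. The sets may intersect and may be arbitrarily complicated, and all radii are covered at once. Thus, approximate barcodes of segments have near-quadratic size, and those of triangles or planar discs have near-cubic size, in every fixed dimension. The exponent $k+1$ cannot be improved (Theorem~\ref{thm:lower_long}).

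Our second result is that disjointness saves almost another factor of $n$ in three dimensions. Pairwise disjoint planar convex sets in $\R^3$ have $O(n^{2+\eta}/\eps)$ long bars (Theorem~\ref{thm:3d}), and $\Omega(n^2)$ can occur. For such input the Voronoi diagram has no size bound in terms of $n$. We therefore count bars directly, by a divide-and-conquer argument that reduces the problem to sets lying near a common flat.

These two theorems bound the size of the answer but do not give an algorithm. Our third result is an explicit approximating filtration for polytopes of constant size (Theorem~\ref{thm:explicit}). With an additive tolerance $\rho$, it has $O(n^{k+1}\eps^{-d}\log^{k+1}(1/\rho))$ simplices.

Finally, we show that none of these bounds holds for exact barcodes. For every $d\ge3$, there are $n$ disjoint convex polygons in $\R^d$ with $\Theta(n^d)$ bars (Theorem~\ref{thm:lower_exact}), which is the maximum for any convex sets.

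\paragraph{Related work}
Linear-size approximations for points are due to Sheehy~\cite{sheehy}; see~\cite{cjs} for offset filtrations and~\cite{egs} for bounds on persistent Betti numbers. For $k=0$, these results are sharper than ours by a polylogarithmic factor. We know of no comparable result for $k\ge1$.

A union of $n$ convex sets in $\R^d$ has $O(n^d)$ voids~\cite{kovalev}. Aronov, Cheong, Dobbins and Goaoc~\cite{acdg} showed that this is tight for translates of a convex body in $\R^3$. Our exact lower bound shares with theirs the use of objects with many vertices and of the nerve to count voids. For disjoint objects of constant complexity in $\R^3$, near-quadratic bounds are known for a single offset~\cite{as} and for Voronoi diagrams under polyhedral distances~\cite{ks}. Theorem~\ref{thm:lower_exact} shows that a single offset obeys no such bound when the complexity is unrestricted.

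The exponent $k+1$ also occurs in approximate nearest-neighbor search among $k$-flats~\cite{ars}. Our explicit filtration is modelled on the anisotropic covers that Abdelkader and Mount~\cite{am} use for segments.

Our counting relies on the subadditivity of long bars in exact sequences. Buhovsky et al.~\cite{bpppss} proved this property and combined it with Mayer--Vietoris sequences to bound barcodes of smooth functions. In three dimensions we also use the free splits of Paterson and Yao~\cite{py} and Chazelle's idea of controlling a hierarchy of cuttings by counting vertices~\cite{chazelle}.

\paragraph{Outline}
Section~\ref{sec:background} sets up the counting of long bars, and Section~\ref{sec:flat} treats filtrations near a flat. We prove the upper bounds in any dimension in Section~\ref{sec:anyd} and for $d=3$ in Section~\ref{sec:3d}. Section~\ref{sec:explicit} contains the explicit filtration and Section~\ref{sec:lower} the lower bounds. We conclude in Section~\ref{sec:conclusion}.

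\section{Topological background}
\label{sec:background}
We refer to~\cite{eh} for the basics of persistent homology. Homology is taken over an arbitrary fixed field $\F$. The dimension $d$ is a constant, and $0<\eps\le1$.

\paragraph{Barcodes of shapes}
A \emph{site} is a non-empty compact convex set $P\subset\R^d$. The function $f_P(x):=\dist(x,P)$ is convex and $1$-Lipschitz. The \emph{offset filtration} $X(\setP)$ of a finite collection $\setP$ of sites consists of the open sets
\[
X_\alpha(\setP):=\bigcup_{P\in\setP}\{x\mid f_P(x)<\alpha\},\qquad \alpha>0.
\]
Closed offsets give bars with the same endpoints. If every site moves by Hausdorff distance at most $\gamma$, the stability theorem~\cite{ccggo} matches all bars longer than $2\gamma$ to bars whose endpoints differ by at most $\gamma$. Hence a sufficiently small perturbation does not decrease the number of $\eps$-long bars.

\paragraph{Nerves}
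A \emph{growing convex set} is a family $(U_\alpha)_{\alpha>0}$ of open convex sets, possibly empty, that increases with $\alpha$. All filtrations in Sections~\ref{sec:background}--\ref{sec:3d} are finite unions of growing convex sets. By the nerve theorem, such a union has the homology of its nerve, and the isomorphisms commute with inclusions~\cite[Lemma~3.4]{co}. In particular, its barcode is finite.

\paragraph{Counting bars}
Fix $0<\delta\le1$ and radii $\alpha_j:=\alpha_0(1+\delta)^j$ for $j\ge0$. For a filtration $Y$, we write $H_pY:=\bigoplus_jH_p(Y_{\alpha_j})$. This is a finitely generated module over $\F[t]$, where $t$ acts by the inclusions $Y_{\alpha_j}\subseteq Y_{\alpha_{j+1}}$. It has one cyclic summand for each bar that contains some $\alpha_j$~\cite{zc}.

For a finitely generated $\F[t]$-module $M$, let $\nu_s(M)$ be the least number of generators of $t^sM$, and put $\nu_s(Y):=\sum_p\nu_s(H_pY)$. Then $\nu_s(H_pY)$ counts the bars that contain more than $s$ of the radii $\alpha_j$. None of our bounds depends on $\alpha_0$, so we may take $\alpha_0$ arbitrarily small. Since $(1+\eps/(2s+2))^{s+1}\le1+\eps$, we obtain:
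\begin{equation}\label{eq:long}
\text{for }\delta=\frac{\eps}{2s+2},\text{ the $p$-barcode of $Y$ has at most }\nu_s(H_pY)\text{ $\eps$-long bars.}
\end{equation}

The number $\nu_s$ is non-increasing in $s$. As $\F[t]$ is a principal ideal domain, a submodule needs no more generators than the whole module. Therefore $\nu_s$ does not increase when we pass to submodules or quotients. The next lemma is a form of the subadditivity theorem of~\cite{bpppss}.

\begin{lemma}\label{lem:mv}
Let $Y=Y^1\cup\dots\cup Y^u$ and $Y^S:=\bigcap_{i\in S}Y^i$. For all $s_0,\dots,s_p\ge0$,
\[
\nu_{s_0+\dots+s_p}(H_pY)\le\sum_{j=0}^p\ \sum_{|S|=j+1}\nu_{s_j}(H_{p-j}Y^S).
\]
\end{lemma}
\begin{proof}
For a submodule $M'\subseteq M$, lift a minimal generating set of $t^{s'}(M/M')$ to $y_1,\dots,y_g\in M$. Then $t^{s+s'}M$ is contained in $\langle t^sy_1,\dots,t^sy_g\rangle+t^sM'$. Hence
\begin{equation}\label{eq:subadd}
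\nu_{s+s'}(M)\le\nu_s(M')+\nu_{s'}(M/M').
\end{equation}
The Mayer--Vietoris spectral sequence of an open cover is natural with respect to inclusions. It filters $H_pY$ by submodules whose $j$-th quotient, for $0\le j\le p$, is a subquotient of $\bigoplus_{|S|=j+1}H_{p-j}Y^S$. Apply~\eqref{eq:subadd} repeatedly.
\end{proof}

We also need the classical bound from the nerve, in the following form.

\begin{lemma}\label{lem:nerve}
Given $n$ growing convex sets in $\R^k$, let each of $Y^1,\dots,Y^q$ be a union of some of them. For constant $k$ and $q$, we have $\nu_0(Y^1\cap\dots\cap Y^q)=O(n^k)$.
\end{lemma}
\begin{proof}
The case $k=0$ is trivial, so let $k\ge1$. An open subset of $\R^k$ has no homology in degrees $p\ge k$. For $q=1$ and $p<k$, the module $H_pY^1$ is a subquotient of the module of $p$-chains of the nerve, which has at most $n^{p+1}$ generators.

For $q>1$, put $Y':=Y^1\cap\dots\cap Y^{q-1}$. The Mayer--Vietoris sequence and~\eqref{eq:subadd} give
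\[
\nu_0(Y'\cap Y^q)\le\nu_0(Y')+\nu_0(Y^q)+\nu_0(Y'\cup Y^q).
\]
Since $Y'\cup Y^q=\bigcap_{l<q}(Y^l\cup Y^q)$, induction applies to all three terms.
\end{proof}

\section{Barcodes near a flat}
\label{sec:flat}
We call a filtration $Y$ \emph{near} a flat $L$ if, for every $\alpha$, all points of $Y_\alpha$ have distance less than $\alpha$ from $L$. The following lemma says that, as far as long bars are concerned, such a filtration behaves as if it lived in $L$. The sites themselves need not be close to $L$.

\begin{lemma}\label{lem:flat}
Let $\setP^1,\dots,\setP^q$ be a constant number of collections with $n$ sites in total. If $Y:=X(\setP^1)\cap\dots\cap X(\setP^q)$ is near a $k$-flat, where $k<d$, then $\nu_1(Y)=O(n^k/\delta^{d-k})$.
\end{lemma}

The idea is to round the coordinates normal to the flat to a grid that grows with the radius. For each grid point, we are left with convex sets in $\R^k$.

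\begin{proof}
Write points as $(y,v)\in\R^k\times\R^{d-k}$, and let the flat be $\{v=0\}$. Let $G$ be a maximal $\delta/2$-separated subset of the open unit ball of $\R^{d-k}$. Let $O_g$ be the open ball of radius $\delta/2$ around $g\in G$. These $O(\delta^{k-d})$ balls cover the open unit ball, and each of them meets $O(1)$ others.

For a site $P$ and $g\in G$, put
\[
V^{P,g}_\alpha:=\{y\in\R^k\mid f_P(y,\alpha g)<(1+\delta/2)\alpha\}.
\]
This set is open and convex. It increases with $\alpha$, because $f_P$ is $1$-Lipschitz and $|g|<1$. Define filtrations
\[
W^g:=\bigcap_{l=1}^q\ \bigcup_{P\in\setP^l}V^{P,g},\qquad Z:=\bigcup_{g\in G}W^g\times O_g .
\]

We first bound $\nu_0(Z)$. There are $O(\delta^{k-d})$ non-empty subsets $S\subseteq G$ whose balls have a common point, and each has constant size. For such an $S$, the intersection of the sets $W^g\times O_g$ with $g\in S$ has the homology of $\bigcap_{g\in S}W^g$. Lemma~\ref{lem:nerve} bounds $\nu_0$ of this filtration by $O(n^k)$. Lemma~\ref{lem:mv}, with all $s_j=0$, then gives $\nu_0(Z)=O(n^k/\delta^{d-k})$.

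Next, we compare $Z$ with $Y$ through the maps
\[
\phi_\alpha(y,v):=(y,v/\alpha),\qquad \psi_\alpha(y,w):=(y,\alpha w).
\]
If $(y,v)\in Y_\alpha$, then $|v|<\alpha$, so $v/\alpha\in O_g$ for some $g$. Replacing $v$ by $\alpha g$ changes every distance by less than $\delta\alpha/2$. Hence $y\in W^g_\alpha$, and $\phi_\alpha$ maps $Y_\alpha$ into $Z_\alpha$. The same estimate shows that $\psi_\alpha$ maps $Z_\alpha$ into $Y_{(1+\delta)\alpha}$.

Both maps commute with inclusions up to homotopy. Indeed, for $\alpha\le\alpha'$, the maps $\phi_\beta$ with $\alpha\le\beta\le\alpha'$ form a homotopy of maps $Y_\alpha\to Z_{\alpha'}$. Likewise, the $\psi_\beta$ form a homotopy of maps $Z_\alpha\to Y_{(1+\delta)\alpha'}$. So we obtain module homomorphisms $H_pY\to H_pZ\to H_pY$. Their composition is multiplication by $t$, since $\psi_\alpha\circ\phi_\alpha$ is the inclusion. Thus $tH_pY$ lies in a homomorphic image of $H_pZ$, and $\nu_1(Y)\le\nu_0(Z)$.
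\end{proof}

\section{Long bars in any dimension}
\label{sec:anyd}
\begin{theorem}\label{thm:main}
Let $0\le k<d$, and let $\setP$ consist of $n\ge2$ compact convex sets of dimension at most $k$ in $\R^d$. For each $p<d$, the number of $\eps$-long bars in the $p$-barcode of $X(\setP)$ is
\[
O\bigl(n^{k+1}\,\eps^{-(d-k)}\,(\log n)^{p(d-k+1)}\bigr).
\]
\end{theorem}

The offset of a single site is near a $k$-flat, and so is its intersection with anything else. This suggests inserting the sites one by one and applying Lemma~\ref{lem:flat} each time. However, the rounding errors would add up $n$ times. We split the sites into halves instead. This produces more and more intersection terms, but each new intersection lowers the homological degree.

\begin{proof}
Let $\Gamma=O(n^k/\delta^{d-k})$ be the bound of Lemma~\ref{lem:flat} for up to $d+1$ collections. Put $s(h,p):=\sum_{i=0}^p\binom hi$ and $s(h,-1):=0$. Then $s(h,p)=s(h-1,p)+s(h-1,p-1)$ for $h\ge1$.

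Let $\setA,\setB^1,\dots,\setB^q$ be disjoint subsets of $\setP$ with $|\setA|\le2^h$, where $p+q\le d$. We claim that $Y:=X(\setA)\cap X(\setB^1)\cap\dots\cap X(\setB^q)$ satisfies
\begin{equation}\label{eq:claim}
\nu_{s(h,p)}(H_pY)\le2^h\,s(h,p)\,\Gamma .
\end{equation}
We use induction on $h$. For $h=0$, either $Y$ is empty or $\setA$ consists of one site. Then $Y$ is near a $k$-flat through that site, and Lemma~\ref{lem:flat} applies.

For $h\ge1$, split $\setA$ into sets $\setA'$ and $\setA''$ of size at most $2^{h-1}$. Define $Y'$ and $Y''$ like $Y$, with $\setA'$ and $\setA''$ in place of $\setA$. Then $Y=Y'\cup Y''$, and Lemma~\ref{lem:mv} gives
\[
\nu_{s(h,p)}(H_pY)\le\nu_{s(h-1,p)}(H_pY')+\nu_{s(h-1,p)}(H_pY'')+\nu_{s(h-1,p-1)}\bigl(H_{p-1}(Y'\cap Y'')\bigr).
\]
The last term vanishes for $p=0$. Otherwise, $Y'\cap Y''$ has the form required in the claim, with $\setA'$ in the role of $\setA$ and $\setB^{q+1}:=\setA''$. By induction, the right-hand side is at most
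\[
2^hs(h-1,p)\Gamma+2^{h-1}s(h-1,p-1)\Gamma\le2^hs(h,p)\Gamma,
\]
which proves~\eqref{eq:claim}.

Now take $\setA=\setP$, $q=0$ and $h=\lceil\log_2n\rceil$, so that $s:=s(h,p)=O(\log^pn)$. By~\eqref{eq:long}, the number of $\eps$-long bars is $O\bigl(n\cdot s\cdot n^k(s/\eps)^{d-k}\bigr)$.
\end{proof}

\section{Long bars in 3D}
\label{sec:3d}
For planar sites in $\R^3$, Theorem~\ref{thm:main} gives a cubic bound. This is the truth if the sites may cross. Disjoint sites can still have cubically many bars (Theorem~\ref{thm:lower_exact}), but not cubically many long ones.

\begin{theorem}\label{thm:3d}
For every fixed $\eta>0$, the offset filtration of $n$ pairwise disjoint compact convex sets of dimension at most two in $\R^3$ has $O(n^{2+\eta}/\eps)$ $\eps$-long bars.
\end{theorem}

This time we divide space and cut the sites into convex pieces. The following lemma says that cutting along planes is cheap.

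\begin{lemma}\label{lem:split}
Let $\setP^1,\dots,\setP^u$ be a constant number of collections with $m$ sites in $\R^3$ in total. Suppose that for any two collections, some plane either contains one of them or weakly separates them. Then, for all $s\ge0$,
\[
\nu_{s+2}\bigl(X(\setP^1\cup\dots\cup\setP^u)\bigr)\le\sum_i\nu_s\bigl(X(\setP^i)\bigr)+O(m^2/\delta).
\]
\end{lemma}
\begin{proof}
A point within distance $\alpha$ of both closed sides of a plane is within distance $\alpha$ of the plane. So every intersection of two or more of the $X(\setP^i)$ is near a plane. Apply Lemma~\ref{lem:mv} with $s_0=s$ and $s_1=s_2=1$, and bound the intersection terms by Lemma~\ref{lem:flat}.
\end{proof}

\paragraph{Subproblems}
After a small perturbation, the sites are disjoint two-dimensional convex polygons, and no edge of one lies in the plane of another. We call the relative boundary of a site its \emph{rim}. A rim meets the plane of any other site in at most two points.

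A \emph{subproblem} $(C,\setF)$ consists of a closed tetrahedron $C$ and a set $\setF$ of sites that meet $\inter C$. We write $\nu_s(C,\setF)$ for $\nu_s$ of the offset filtration of the pieces $P\cap C$, $P\in\setF$. A site of $\setF$ is \emph{partial} in $C$ if its rim meets $\inter C$, and \emph{spanning} otherwise. A spanning site contains the entire intersection of its plane with $C$. A subproblem is \emph{clean} if all its sites are partial. We first show that spanning sites can be removed without cutting any other site.

\begin{lemma}\label{lem:free}
Let $(C,\setF)$ be a subproblem with at most $m$ sites, $m\ge2$. Its partial sites can be partitioned into sets $\setF^1,\setF^2,\dots$ such that, for some $s'=O(\log m)$ and all $s\ge0$,
\[
\nu_{s+s'}(C,\setF)\le\sum_j\nu_s(C,\setF^j)+O(m^2\log m/\delta).
\]
\end{lemma}
\begin{proof}
Each spanning site crosses an edge of $C$ whose endpoints lie strictly on opposite sides of its plane. Choose an edge that is crossed in this way by at least a sixth of the spanning sites. Let $P$ be the median of these sites along the edge.

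By disjointness, every other piece lies strictly on one side of the plane of $P$. Each side receives at most $11/12$ of the spanning sites. Apply Lemma~\ref{lem:split} to the two sides and to $\{P\cap C\}$, whose offset filtration has a single bar. Then recurse on both sides until no spanning site is left.

The recursion has depth $O(\log m)$. The sets on one level are disjoint, so each level contributes $O(m^2/\delta)$.
\end{proof}

\paragraph{Cutting a clean subproblem}
Fix a large constant $r$. A \emph{crossing} of $(C,\setF)$ is a triple $(P,Q,z)$, where $P\ne Q$ are sites of $\setF$ and $z\in\inter C$ lies on the rim of $P$ and on the plane of $Q$. A clean subproblem with $m$ sites and $W$ crossings has \emph{weight}
\[
\Phi(C,\setF):=m^2+r^3W .
\]
Splitting $\setF$ into parts does not increase the total weight. The next lemma shows that cutting $C$ increases it only slightly.

\begin{lemma}\label{lem:cut}
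There is a constant $c$, independent of $r$, with the following property. For a clean subproblem $(C,\setF)$ with $m>r$ sites, $C$ can be divided into at most $cr^3$ interior-disjoint tetrahedra $C_i$ such that:
\begin{enumerate}
\item each $\inter C_i$ meets at most $cm\log r/r$ sites of $\setF$;
\item if $\setF_i$ is the set of sites of $\setF$ that are partial in $C_i$, then $\sum_i\Phi(C_i,\setF_i)\le c\log r\cdot\Phi(C,\setF)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof, hidden constants do not depend on $r$. Draw $r$ sites independently and uniformly from $\setF$. Their planes cut $C$ into convex cells of total complexity $O(r^3)$, each with at most $r+4$ facets. Triangulating the cells gives $O(r^3)$ tetrahedra $C_i$, of which $O(r)$ lie in any one cell.

Planes, with open tetrahedra as ranges, have bounded VC-dimension. By the $\eps$-net theorem~\cite{hw}, with probability at least $2/3$, every open tetrahedron that avoids the sampled planes meets $O(m\log r/r)$ of the $m$ planes. This gives the first property.

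Sampled sites belong to no $\setF_i$. Call any other site \emph{hit} if its rim meets a sampled plane in $\inter C$. The expected number of hit sites is at most $rW/m$. With probability at least $2/3$, their number is at most $3rW/m$. Fix a sample for which both events occur.

The part of a rim in $\inter C$ has at most four components, because each of the four half-spaces that define $C$ meets the rim in a connected set. If the site is not hit, each component stays in one cell, so the site is partial in $O(r)$ tetrahedra. A hit site is partial in $O(r^3)$ tetrahedra. Hence $\sum_i|\setF_i|=O(rm+r^4W/m)$. Multiplying by the bound of the first property gives
\[
\sum_i|\setF_i|^2=O(\log r)\,(m^2+r^3W).
\]
Finally, every crossing of $(C,\setF)$ is a crossing of at most one $(C_i,\setF_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
We start with a tetrahedron that contains all sites in its interior. This subproblem is clean, and its weight is at most $(1+2r^3)n^2$. A subproblem with at most $r$ sites is a leaf of the recursion; it has $\nu_0=O(1)$ by Lemma~\ref{lem:nerve}.

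Given a clean subproblem $(C,\setF)$ with $m>r$ sites, apply Lemma~\ref{lem:cut} and form two kinds of collections:
\begin{itemize}
\item for each $C_i$, the pieces $P\cap C_i$ of the sites of $\setF$ that meet $\inter C_i$;
\item for each plane through a facet of some $C_i$, the piece $P\cap C$ of the site of $\setF$ in that plane, if there is one.
\end{itemize}
Together they have the same union as the pieces $P\cap C$. Indeed, $P\cap C$ is two-dimensional, so if $P$ lies in none of these planes, the facets meet $P\cap C$ in a nowhere dense subset.

These collections satisfy the hypothesis of Lemma~\ref{lem:split}, and those of the second kind contribute one bar each. To each collection of the first kind we apply Lemma~\ref{lem:free}, and we call the resulting non-empty clean subproblems the \emph{children} of $(C,\setF)$. For some $s'=O(\log n)$ and all $s$, we obtain
\[
\nu_{s+s'}(C,\setF)\le\sum_{\text{children}}\nu_s(\text{child})+O(m^2\log n/\delta).
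\]
Each child has at most $cm\log r/r$ sites, and the total weight of the children is at most $c\log r\cdot\Phi(C,\setF)$.

The depth of the recursion is at most $D:=1+\log n/\log(r/(c\log r))$. We choose $r$ so large that $(c\log r)^D=O(n^{\eta/2})$. Then all subproblems together have weight $O(n^{2+\eta/2})$. Every subproblem has weight at least $m^2\ge1$, so
\[
\nu_s(X(\setP))=O(n^{2+\eta/2}\log n/\delta)\qquad\text{for some }s=O(\log^2n).
\]
The recursion, and hence $s$, does not depend on $\delta$. The theorem follows from~\eqref{eq:long}.
\end{proof}

\section{An explicit filtration}
\label{sec:explicit}
We now assume that the sites are polytopes with a constant number of vertices, and that they lie in the cube $D=[0,1]^d$. Fix a tolerance $0<\rho\le1/2$.

\begin{theorem}\label{thm:explicit}
For $n$ such sites of dimension at most $k<d$, there is a simplicial filtration with
\[
N=O\bigl(n^{k+1}\eps^{-d}\log^{k+1}(1/\rho)\bigr)
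\]
simplices whose barcode, drawn on the axis $\log(\alpha+\rho)$, has bottleneck distance at most $\log(1+\eps)$ from that of $X(\setP)$. It can be computed with $O(N^2)$ operations on a real RAM.
\end{theorem}

Barcodes can be computed in matrix multiplication time~\cite{mms}. So the approximate barcode is obtained in a running time whose exponent in $n$ does not depend on $d$. The filtration is the nerve of a cover by parallelepipeds that are long in the directions in which no distance to a site changes quickly.

\paragraph{Local norms}
Let $A$ range over the $O(n)$ affine hulls of faces of sites, including vertices. Let $\Pi_A$ be the orthogonal projection onto the normal space of $A$. Put
\[
\varphi_A(x):=\rho+\dist(x,A),\qquad \|v\|_x:=\max_A\frac{|\Pi_Av|}{\varphi_A(x)},\qquad f:=\min_{P\in\setP}f_P .
\]
Because of the vertices, $\|\cdot\|_x$ is a norm.

\begin{lemma}\label{lem:slow}
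If $\|x'-x\|_x\le\theta\le1/2$, then $(1-\theta)\|v\|_{x'}\le\|v\|_x\le(1+\theta)\|v\|_{x'}$ for all $v$. Moreover, $\rho+f(x')$ and $\rho+f(x)$ differ by a factor of at most $e^{2\theta}$.
\end{lemma}
\begin{proof}
The first claim follows from $|\varphi_A(x')-\varphi_A(x)|\le|\Pi_A(x'-x)|\le\theta\varphi_A(x)$.

For the second, fix a site $P$. Put $x_\tau:=x+\tau(x'-x)$ and $h(\tau):=\rho+f_P(x_\tau)$ for $0\le\tau\le1$. The function $h$ is Lipschitz, and its derivative vanishes almost everywhere on the set where $x_\tau\in P$. If $x_\tau\notin P$, let $A$ be the affine hull of the face whose relative interior contains the point of $P$ nearest to $x_\tau$. The gradient of $f_P$ at $x_\tau$ is a unit vector normal to $A$, and $\varphi_A(x_\tau)=h(\tau)$. Hence
\[
|h'(\tau)|\le|\Pi_A(x'-x)|\le\theta\varphi_A(x)\le2\theta\varphi_A(x_\tau)=2\theta h(\tau).
\]
Integrate, and take the minimum over $P$.
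\end{proof}

Next we show that $k+1$ flats determine the norm at any point, up to a constant factor. For each $A$, fix $d-\dim A$ affine functions $\ell_{A,i}$ that vanish on $A$ and have orthonormal gradients.

Given $x$, consider the vectors $\nabla\ell_{A,i}/\varphi_A(x)$. Select $w_1,\dots,w_d$ among them greedily, each at maximal distance from the span of the previous ones. The vectors of the flat $A_0$ nearest to $x$ are orthogonal and of maximal length. So we may take $w_1,\dots,w_{d-k}$ to be the first $d-k$ vectors of $A_0$. We call the $d$ affine functions behind $w_1,\dots,w_d$ the \emph{frame} of $x$. There are $O(n^{k+1})$ possible frames. Put $|v|_x:=\max_j|\langle w_j,v\rangle|$ and $c:=d2^d$.

\begin{lemma}\label{lem:frame}
For all $x$ and $v$, we have $|v|_x\le\|v\|_x\le c|v|_x$.
\end{lemma}
\begin{proof}
The first inequality is clear. Let $e_1,\dots,e_d$ be the Gram--Schmidt orthonormalization of $w_1,\dots,w_d$. By the greedy choice, every vector $w=\nabla\ell_{A,i}/\varphi_A(x)$ satisfies $|\langle w,e_j\rangle|\le\langle w_j,e_j\rangle$. Writing $w=\sum_ja_jw_j$ and taking the inner product with $e_j$ gives $|a_j|\le1+\sum_{l>j}|a_l|$. Hence $\sum_j|a_j|<2^d$ and $|\langle w,v\rangle|\le2^d|v|_x$. Each flat has at most $d$ such vectors.
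\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Put $\theta:=\eps/4$ and $\gamma:=\theta/(6c)$.

\emph{Candidates.} For $1\le j\le d$, there is a set $G_j\subset\R^j$ of size $O(\gamma^{-j}\log(1/\rho))$ such that every $z$ with $|z|\le\sqrt d$ is within distance $(\gamma/c)(\rho+|z|)$ of $G_j$. It suffices to take one cubic grid for each dyadic range of $\rho+|z|$.

For every possible frame with independent gradients, take all points whose coordinates in that frame lie in $G_{d-k}\times G_1^k$. This gives $O(n^{k+1}\eps^{-d}\log^{k+1}(1/\rho))$ \emph{candidates}. For $x\in D$, rounding its coordinates in its own frame yields a candidate $\xi$ with $|\xi-x|_x\le\gamma/c$. By Lemma~\ref{lem:frame}, $\|\xi-x\|_x\le\gamma$.

\emph{The cover.} Scan the candidates, and keep $\xi$ unless $|\xi-\zeta|_\zeta\le\gamma$ for some $\zeta$ kept earlier. For each kept $\zeta$, put
\[
B_\zeta:=\{x\in D\mid|x-\zeta|_\zeta<6\gamma\}.
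\]
These sets are convex and open in $D$, and $\|x-\zeta\|_\zeta<\theta$ for $x\in B_\zeta$.

They cover $D$. Indeed, for $x\in D$, take $\xi$ as above and a kept $\zeta$ with $|\xi-\zeta|_\zeta\le\gamma$, possibly $\xi$ itself. Two applications of Lemma~\ref{lem:slow} give $\|x-\xi\|_\zeta\le4\gamma$. So $|x-\zeta|_\zeta\le5\gamma$.

Each $B_\zeta$ meets only $O(1)$ others. If it meets $B_{\zeta'}$, then Lemma~\ref{lem:slow} shows that the norms at $\zeta$ and $\zeta'$ differ by a factor of at most $2$. Hence $\|\zeta'-\zeta\|_\zeta\le3\theta=18c\gamma$. By the rule for keeping candidates, any two such neighbors are more than $\gamma/2$ apart in the norm $\|\cdot\|_\zeta$. A volume argument bounds their number. Thus the nerve of the cover has size linear in the number of candidates.

\emph{The filtration.} Let $K_\alpha$ be the nerve of the non-empty sets $B_\zeta$ with $f(\zeta)<\alpha$, and let $U_\alpha$ be their union. By the nerve theorem, $K$ and $U$ have the same barcode. Put $\alpha^+:=(1+\eps)(\alpha+\rho)-\rho$. Since $e^{2\theta}\le1+\eps$, Lemma~\ref{lem:slow} gives
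\[
X_\alpha(\setP)\cap D\subseteq U_{\alpha^+},\qquad U_\alpha\subseteq X_{\alpha^+}(\setP)\cap D .
\]
Moving a point straight to its nearest point in $D$ does not increase its distance to any site. So $X_\alpha(\setP)\cap D$ is a deformation retract of $X_\alpha(\setP)$. The two filtrations are therefore $\log(1+\eps)$-interleaved on the axis $\log(\alpha+\rho)$, and the stability theorem~\cite{ccggo} gives the bound on the bottleneck distance.

The frame of a candidate and its value of $f$ take $O(n)$ time to compute. The scan and the nerve require $O(N^2)$ tests of constant size.
\end{proof}

\section{Exact vs.\ approximate barcodes: Lower bounds}
\label{sec:lower}
A grid, as used by Aronov~\cite{aronov} for Voronoi diagrams, shows that our exponents are optimal.

\begin{theorem}\label{thm:lower_long}
For $0\le k<d$, there are $n$ cubes of dimension $k$ in $\R^d$ whose $k$-barcode has $\Omega(n^{k+1})$ $\eps$-long bars. If $k\le d-2$, the cubes can be chosen pairwise disjoint.
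\end{theorem}
\begin{proof}
Let $m=\lfloor n/(k+1)\rfloor$. Take the sites $\{x\in[1,m]^{k+1}\mid x_i=j\}$ for $1\le i\le k+1$ and $1\le j\le m$. Their offsets in $\R^d$ deformation retract to their offsets in $\R^{k+1}$. There, each of the $(m-1)^{k+1}$ unit cubes of the grid contains a void that persists for $0<\alpha<1/2$. If $d\ge k+2$, we translate the sites by distinct tiny amounts along a further axis.
\end{proof}

The case $k=1$, $d=3$ gives $\Omega(n^2)$ long bars in the setting of Theorem~\ref{thm:3d}. After scaling into $D$, the construction also shows that the factor $n^{k+1}$ in Theorem~\ref{thm:explicit} is necessary when $\rho\le1/(100n)$.

For exact barcodes, neither low dimension nor disjointness helps.

\begin{theorem}\label{thm:lower_exact}
Let $d\ge3$. The barcode of any $n$ sites in $\R^d$ has $O(n^d)$ bars. There are $n$ pairwise disjoint convex polygons in $\R^d$ and a radius $\alpha$ such that $H_{d-1}(X_\alpha)$ has dimension $\Omega(n^d)$.
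\end{theorem}

The upper bound is Lemma~\ref{lem:nerve}, with $\delta$ so small that every bar contains some $\alpha_j$. For the lower bound, we place $d$ thin stacks of polygons around a line, like the pages of a book. We shape them so that any choice of one polygon per stack has offsets that meet at a place of their own along the line. The details are in Appendix~\ref{app:exact}.

\section{Conclusion}
\label{sec:conclusion}
The size of the exact barcode of convex objects is governed by the ambient dimension. We have shown that the size of an approximate barcode is governed by the dimension of the objects, and we have determined the exponent. For disjoint planar objects in $\R^3$, approximation lowers the exponent from three to two.

Three questions remain open. We do not know whether the logarithmic factors in Theorem~\ref{thm:main} are needed. We do not know how to construct efficiently a filtration that attains Theorem~\ref{thm:main} or Theorem~\ref{thm:3d} with no dependence on the resolution or on the complexity of the sites. Finally, we expect that disjoint convex sets of any dimension in $\R^d$ have $n^{d-1+o(1)}$ long bars. Our proof for $d=3$ uses that every site lies in a plane, and it does not cover solid bodies of unbounded complexity.

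\appendix
\section{Proof of Theorem~\ref{thm:lower_exact}: Polygons with many voids}
\label{app:exact}
Let $m=\lfloor n/d\rfloor\ge2$ and $[m]:=\{1,\dots,m\}$. We first solve a one-dimensional problem.

\begin{lemma}\label{lem:functions}
There are convex functions $h_{i,j}:\R\to\R$, for $i\in[d]$ and $j\in[m]$, and distinct numbers $c_\sigma\in(0,1)$, for $\sigma\in[m]^d$, such that
\[
\sum_{i=1}^dh_{i,\sigma_i}(s)\ge(s-c_\sigma)^2\quad\text{for all }s,\qquad\text{with equality at }s=c_\sigma .
\]
\end{lemma}
\begin{proof}
Let $\beta:=1/(10dm)$. For a word $\tau\in[m]^i$, put $c_\tau:=\sum_{l\le i}\tau_l\beta^l$, and let $\tau'$ be $\tau$ without its last letter. The values of distinct words of length $i$ differ by more than $\beta^i/2$.

Let $T_c(s):=s^2-(s-c)^2$, which is affine in $s$. Put $\kappa_0:=0$ and $\kappa_i:=d+1-i$ for $1\le i\le d$. Define
\[
\Lambda_\tau:=\kappa_{i-1}T_{c_{\tau'}}-\kappa_iT_{c_\tau}\quad(\tau\in[m]^i),\qquad
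h_{i,j}:=\max\{\Lambda_\tau\mid\tau\in[m]^i,\ \tau_i=j\},
\]
and add $s^2$ to the functions $h_{d,j}$. Bound each maximum from below by the term of the length-$i$ prefix of $\sigma$. The sum telescopes to $s^2-T_{c_\sigma}(s)=(s-c_\sigma)^2$.

It remains to see that these prefixes attain the maxima at $s=c_\sigma$. For $i=1$, there is only one term. For $i\ge2$, we have $\kappa_{i-1}=\kappa_i+1$. With $a:=j\beta^i$, this gives
\[
\Lambda_\tau(s)=s^2-(s+\kappa_ia-c_{\tau'})^2+\kappa_i(\kappa_i+1)a^2 .
\]
So the maximum is attained when $c_{\tau'}$ is nearest to $s+\kappa_ia$. If $s=c_\sigma$ and $\tau'$ is a prefix of $\sigma$, the distance between these two numbers is at most $(d+1)m\beta^i<\beta^{i-1}/4$. No other word of length $i-1$ comes as close.
\end{proof}

\paragraph{The sites}
Write $\R^d=\R\times\R^{d-1}$. Let $u_1,\dots,u_d\in\R^{d-1}$ be the unit vectors to the vertices of a regular simplex centered at the origin, so $\sum_iu_i=0$. Let $M$ exceed all $h_{i,j}$ on $[0,1]$, and let $\lambda>0$ be small. Hidden constants below depend on $m$ and $d$, but not on $\lambda$. The set
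\[
S_{i,j}:=\{(s,(1+\lambda y)u_i)\mid0\le s\le1,\ h_{i,j}(s)\le y\le M\}
\]
is convex and lies in a plane that depends only on $i$.

Approximate $S_{i,j}$ by a convex polygon within Hausdorff distance $\lambda^2$. Then translate the polygon by $j\lambda^2/m$ in a fixed direction normal to that plane, which exists because $d\ge3$. Call the result $P_{i,j}$. Polygons with the same $i$ lie in distinct parallel planes. Polygons with different $i$ lie close to the disjoint segments $[0,1]\times\{u_i\}$. So the $P_{i,j}$ are pairwise disjoint.

Put $\alpha:=1+\lambda^{3/2}$. For $\sigma\in[m]^d$, let $I_\sigma$ be the intersection of the $\alpha$-offsets of $P_{1,\sigma_1},\dots,P_{d,\sigma_d}$.

\paragraph{Every $I_\sigma$ is non-empty}
The numbers $y_i:=h_{i,\sigma_i}(c_\sigma)$ sum to zero. Hence there is a $z\in\R^{d-1}$ with $\langle z,u_i\rangle=\lambda y_i$ for all $i$, and $|z|=O(\lambda)$. The point $(c_\sigma,z)$ has distance $1+O(\lambda^2)$ from $(c_\sigma,(1+\lambda y_i)u_i)\in S_{i,\sigma_i}$. It therefore lies in $I_\sigma$ for small $\lambda$.

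\paragraph{The $I_\sigma$ are pairwise disjoint}
Let $(s,z)\in I_\sigma$. For each $i$, there are $s_i\in[0,1]$ and $y_i\ge h_{i,\sigma_i}(s_i)$ with
\[
(1+\lambda y_i-\langle z,u_i\rangle)^2+(s-s_i)^2\le1+O(\lambda^{3/2}).
\]
We apply $x^2\ge2x-1$ to the first term and sum over $i$. The terms in $z$ cancel, and we get
\[
2\lambda\sum_ih_{i,\sigma_i}(s_i)+\sum_i(s-s_i)^2\le O(\lambda^{3/2}).
\]
The $h_{i,j}$ are bounded and Lipschitz on $[-1,2]$. So first $|s-s_i|=O(\lambda^{1/2})$, and then $\sum_ih_{i,\sigma_i}(s)\le O(\lambda^{1/2})$. By Lemma~\ref{lem:functions}, $|s-c_\sigma|=O(\lambda^{1/4})$. Since the $c_\sigma$ are distinct, the $I_\sigma$ are disjoint for small $\lambda$.

\paragraph{The voids}
In the nerve of the $\alpha$-offsets, each $\sigma\in[m]^d$ spans a $(d-1)$-simplex. This simplex is maximal: adding a vertex $P_{i,j}$ would make $I_\sigma$ meet $I_{\sigma'}$, where $\sigma'$ arises from $\sigma$ by replacing $\sigma_i$ with $j$.

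These simplices form the join of $d$ sets of $m$ points, whose space of $(d-1)$-cycles has dimension $(m-1)^d$. No non-zero cycle in this space is a boundary in the nerve, because a maximal simplex does not occur in any boundary. By the nerve theorem, $\dim H_{d-1}(X_\alpha)\ge(m-1)^d=\Omega(n^d)$. \qed

\end{document}
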